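\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}

\begin{document}

\title[Earthquakes of finite length spectrum distance]{A characterization of earthquakes in the length spectrum Teichm\"uller space of an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0$ be any complete hyperbolic surface. We give a necessary and sufficient condition on a measured lamination $\mu$ for the earthquake $E^\mu$ to take $X_0$ to a point of the length spectrum Teichm\"uller space $T_{ls}(X_0)$. \v Sari\'c had found sufficient conditions when $X_0$ has an upper bounded pants decomposition. Our condition comes from a formula, accurate up to universal multiplicative constants, for the length of a closed geodesic after an earthquake. The formula involves the cost of transporting the earthquake measure to arc length. We also determine the times at which an earthquake path is outside $T_{ls}(X_0)$.
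\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be an oriented complete hyperbolic surface and let $\mathcal S$ be its set of simple closed geodesics. A marked hyperbolic surface $X$ is a point of the \emph{length spectrum Teichm\"uller space} $T_{ls}(X_0)$ when
$$
d_{ls}(X_0,X)=\frac12\sup_{\g\in\mathcal S}\Big|\log\frac{l_\g(X)}{l_\g(X_0)}\Big|
$$
is finite (cf. \cite{ALPS}). The left earthquake along a measured geodesic lamination $\mu$ deforms $X_0$ into a surface $X^\mu$ (cf. \cite{Th} and \S\ref{sec:measure}). We always assume that no leaf of $\mu$ runs into a puncture, since the earthquake would open that puncture. Our problem is to decide, from the position of $\mu$ on $X_0$, whether $X^\mu\in T_{ls}(X_0)$.

For a closed geodesic $\g$, let $\mu(\g)$ be its transverse measure and put
$$
r_\g=\frac{\mu(\g)}{l_\g(X_0)},\qquad \|\mu\|_{ls}=\sup_{\g\in\mathcal S}r_\g .
$$
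\v Sari\'c \cite{Sa1} studied the problem for surfaces with an \emph{upper bounded} pants decomposition, that is, one whose cuffs $\alpha_n$ have length at most some $L_0$. He proved that $\|\mu\|_{ls}<\infty$ is necessary and not sufficient. His main theorem says that it becomes sufficient if each cuff satisfies one of the following: $r_{\alpha_n}>C_0>1$; $r_{\alpha_n}<1/C_0'$, where $C_0'$ exceeds a constant depending on $L_0$ and $\|\mu\|_{ls}$; a leaf crosses $\alpha_n$ at an angle at most $\frac\pi2$; or the leaves wind $O(1/l_{\alpha_n}(X_0))$ times around $\alpha_n$.

We solve the problem with no assumption on the geometry of $X_0$. Long geodesics then have to be considered, and for them it matters how the mass of $\mu$ is distributed along the geodesic. Regard $\g$ as a circle of length $l_\g(X_0)$ with distance $d_\g$, and let $\mu_\g$ be the measure that $\mu$ deposits on it. For $p$ in the support of $\mu_\g$, let $\theta(p)\in(0,\pi)$ be the counterclockwise angle from $\g$ to the leaf through $p$. For $q\in\g$ put
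$$
c(p,q)=\min\Big\{1,\ e^{d_\g(p,q)}\cot\frac{\theta(p)}2\Big\}.
$$
This is small when the leaf crosses at an angle close to $\pi$ and is still close to $\g$ at $q$. Define the \emph{transport cost} of $\mu$ along $\g$ by
$$
W_\g=\inf_\kappa\int c(p,q)\,d\kappa(p,q)\in[0,1],
$$
where $\kappa$ ranges over the probability measures on $\g\times\g$ whose marginals are $\mu_\g/\mu(\g)$ and normalized arc length. Set $W_\g=1$ if $\mu(\g)=0$. The cost does not change when $\mu$ is scaled. Our main result is the following (cf. Theorems \ref{thm:formula} and \ref{thm:criterion}).

\vskip .2 cm
\noindent{\bf Theorem 1.} {\it Let $\mu$ be a measured lamination on any complete hyperbolic surface $X_0$. Then $X^\mu\in T_{ls}(X_0)$ if and only if
$$
\|\mu\|_{ls}<\infty\quad\text{and}\quad\inf_{\g\in\mathcal S}\big(|1-r_\g|+W_\g\big)>0 .
$$
More precisely, every closed geodesic $\g$, simple or not, satisfies
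$$
\frac18\big(|1-r_\g|+W_\g\big)\le\frac{l_\g(X^\mu)}{l_\g(X_0)}\le14\big(|1-r_\g|+W_\g\big).
$$}
\vskip .2 cm

In particular, $d_{ls}(X_0,X^\mu)$ is computed up to a universal additive constant. Corollary \ref{cor:sets} restates the criterion as a comparison between masses and lengths of subsets of $\g$.

On an upper bounded pants decomposition only the cuffs need to be tested, and $W_{\alpha_n}$ reduces to an angle. Let $\theta_n$ be the angle from $\alpha_n$ to any one leaf that crosses it, with $\theta_n=\frac\pi2$ if there is none. We obtain (cf. Theorem \ref{thm:cuffs})

\vskip .2 cm
\noindent{\bf Theorem 2.} {\it If $\{\alpha_n\}$ is an upper bounded pants decomposition of $X_0$, then $X^\mu\in T_{ls}(X_0)$ if and only if
$$
\|\mu\|_{ls}<\infty\quad\text{and}\quad\inf_n\big(|1-r_{\alpha_n}|+\pi-\theta_n\big)>0 .
$$}
\vskip .2 cm

The winding bound of \v Sari\'c keeps $\theta_n$ away from $\pi$ (cf. \cite[\S4]{Sa1}). So Theorem 2 contains his theorem, allows any $C_0'>1$, and adds the converse. Angles cannot replace $W_\g$ in Theorem 1 (cf. Remark \ref{rem:angles}).

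For $\|\mu\|_{ls}<\infty$ define the \emph{exit set} of the earthquake path by
$$
\mathcal E(\mu)=\{t\ge0:\ X^{t\mu}\notin T_{ls}(X_0)\}.
$$
In \cite{Sa1} there are sufficient conditions for it to be empty, and examples where it is a point or an infinite set. We prove (cf. \S\ref{sec:concl})

\vskip .2 cm
\noindent{\bf Theorem 3.} {\it
\begin{enumerate}
\item On any $X_0$, the set $\mathcal E(\mu)$ consists of the finite limits of $1/r_{\g_k}$ along sequences $\g_k\in\mathcal S$ with $W_{\g_k}\to0$. It is a closed subset of $[1/\|\mu\|_{ls},\infty)$.
\item Let $X_0$ have an upper bounded pants decomposition. If the cuff lengths are bounded away from $0$, then every exit set is empty. Otherwise every closed subset of $\mathbb R$ contained in $(0,\infty)$ is an exit set.
\item There is a surface without funnels or half-planes, all of whose closed geodesics have length at least $1$, on which some exit set is nonempty.
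\end{enumerate}}
\vskip .2 cm

For example, an earthquake path can leave $T_{ls}(X_0)$ and never return, or be outside it exactly on a Cantor set of times.

The closest earlier estimate is the trace computation for cuffs in \cite[\S4]{Sa1}, whose normalization we use. The inequalities $|l_\g(X_0)-\mu(\g)|\le l_\g(X^\mu)\le l_\g(X_0)+\mu(\g)$ are well known (cf. \cite{Ker}, \cite{Sa1}). Minsky and Weiss \cite{MW} estimated the lengths of short curves along earthquake paths on surfaces of finite type, and \cite{Sa3} treats the limit $t\to\infty$. Shrinking a short curve by twisting along a curve that winds around it is the idea of the examples in \cite{Sa1}, and is also used in \cite{HOPP}. The rearrangement in \S\ref{sec:upper} is the usual one for Monge costs on the circle (cf. \cite{DSS}). We do not know of an earlier two-sided formula that is uniform over all closed geodesics, even on closed surfaces.

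\section{Fenchel-Nielsen coordinates and dual curves}\label{sec:fn}

This section is needed only for Theorems 2 and 3. Suppose that $X_0$ is the union of geodesic pairs of pants, possibly with punctures, whose cuffs $\alpha_n$ have lengths $l_n\le L_0$. Put $\Lambda_n=\max\{1,|\log l_n|\}$, and let $t_{\alpha_n}$ be the twist parameter in units of length.

\begin{theorem}[\cite{ALPS}, {\cite[Theorem 2.1]{Sa2}}]\label{thm:fn}
The marked surface $X$ with Fenchel-Nielsen coordinates $(l_{\alpha_n}(X),t_{\alpha_n}(X))$ belongs to $T_{ls}(X_0)$ if and only if
$$
\sup_n\Big|\log\frac{l_{\alpha_n}(X)}{l_n}\Big|<\infty\quad\text{and}\quad\sup_n\frac{|t_{\alpha_n}(X)-t_{\alpha_n}(X_0)|}{\Lambda_n}<\infty .
$$
\end{theorem}

Each cuff $\alpha_n$ has a \emph{dual curve} $\beta_n\in\mathcal S$. It meets no other cuff, consists of one arc in each of the one or two pairs of pants adjacent to $\alpha_n$, and satisfies
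\begin{equation}\label{eq:dual}
l_{\beta_n}(X_0)\le C(L_0)\Lambda_n
\end{equation}
(cf. \cite[proof of Theorem 2.1, Step I]{Sa2}). We fix these curves.

\section{The earthquake measure along a closed geodesic}\label{sec:measure}

Write $X_0=\mathbb H^2/G$. The lamination $\mu$ defines a piecewise isometry $E^\mu$ of $\mathbb H^2$ which conjugates the inclusion of $G$ to a representation $\rho_\mu$ (cf. \cite{Th}, \cite{EM}). The map $E^\mu$ is injective with convex image, but need not be onto (cf. \cite[\S6.6]{BB}). In all cases $X^\mu$ denotes the complete marked surface with holonomy $\rho_\mu$. The proof of Theorem 1 uses only the translation lengths of $\rho_\mu$.

Fix a closed geodesic $\g$ and abbreviate
$$
l=l_\g(X_0),\qquad m=\mu(\g),\qquad l^\mu=l_\g(X^\mu),\qquad W=W_\g .
$$
If $m=0$ then $l^\mu=l$ and there is nothing to estimate, so let $m>0$.

Lift $\g$ to the imaginary axis, with covering translation $B=\operatorname{diag}(e^{l/2},e^{-l/2})$, and identify $\g$ with $\mathbb R/l\mathbb Z$ by the coordinate $\log|z|$. A leaf that crosses the axis has endpoints $-e^a$ and $e^b$. Put
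$$
x=\frac{a+b}2,\qquad w=\frac{b-a}2 .
$$
The leaf crosses at $ie^x$, and its angle satisfies $\cos\theta=-\tanh w$. Hence
\begin{equation}\label{eq:cost}
\cot\frac\theta2=e^{-w},\qquad c(p,q)=\min\{1,e^{d_\g(p,q)-w(p)}\}.
\end{equation}
Since leaves are disjoint, $a$ and $b$ are nondecreasing in $x$. It follows that
\begin{equation}\label{eq:lip}
|w(p)-w(p')|\le d_\g(p,p').
\end{equation}
In particular $w$ is bounded.

We parametrize the crossing leaves by mass. Let $x(s)$, $s\in\mathbb R$, be a nondecreasing function with $x(s+m)=x(s)+l$ which takes values in the support of the lift of $\mu_\g$ and pushes $ds$ forward to that measure. An atom corresponds to an interval on which $x$ is constant. We get nondecreasing functions $a(s)$, $b(s)$, which also gain $l$ over a period, and a periodic function $w(s)$. Put
$$
M(s)=\frac1{\cosh w}\begin{pmatrix}\sinh w&e^x\\ e^{-x}&-\sinh w\end{pmatrix}.
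$$
The vectors $(e^b,1)^T$ and $(-e^a,1)^T$ are eigenvectors with eigenvalues $1$ and $-1$. Thus $\exp(-\frac h2M(s))$ is the translation by $h$ along the leaf $s$, to the left as seen from below. The earthquake is the limit of its finite approximations (cf. \cite{EM}), so up to conjugation
\begin{equation}\label{eq:product}
\rho_\mu(B)=\lim_{N\to\infty}T_0T_1\cdots T_{N-1}B,\qquad T_j=\exp\big(-\tfrac h2M(jh)\big),\quad h=\tfrac mN .
\end{equation}
The function $M$ has bounded variation on $[0,m]$, so its step approximations converge in $L^1$. By Gronwall's inequality, $\rho_\mu(B)^{-1}=B^{-1}Y(m)$, where
$$
Y'=\tfrac12MY,\qquad Y(0)=I .
$$

\section{A lower bound on the lengths of closed geodesics}\label{sec:lower}

The off-diagonal entries of $M$ are positive. This lets us write $l^\mu$ as the integral of a positive function, from which we shall read off a transport plan.

\begin{lemma}\label{lem:u}
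There is a Lipschitz function $u:[0,m]\to\mathbb R$ with $u(m)=u(0)+l$ such that $\lambda=\cosh(u-x)/\cosh w$ satisfies
\begin{equation}\label{eq:u}
\int_0^m\lambda\,ds=l^\mu\quad\text{and}\quad|u'-\tanh w|\le\lambda\quad\text{a.e.}
\end{equation}
Moreover,
\begin{equation}\label{eq:basic}
|l-m|\le l^\mu\quad\text{and}\quad\int_0^m(1-\tanh w)\,ds\le m-l+l^\mu .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $Y(s)$ has positive entries for $s>0$. Hence $B^{-1}Y(m)$ has a positive eigenvector $y(0)$ for its larger eigenvalue, which is $e^{l^\mu/2}$. The vector $y(s)=Y(s)y(0)$ has positive entries $y_1,y_2$, and
\begin{equation}\label{eq:period}
y_1(m)=e^{(l^\mu+l)/2}y_1(0),\qquad y_2(m)=e^{(l^\mu-l)/2}y_2(0).
\end{equation}
Put $u=\log(y_1/y_2)$. The equation $y'=\frac12My$ gives
$$
(\log y_1)'=\frac{e^{x-u}+\sinh w}{2\cosh w},\qquad(\log y_2)'=\frac{e^{u-x}-\sinh w}{2\cosh w}.
$$
The sum is $\lambda$, and the difference is $u'=\tanh w-\sinh(u-x)/\cosh w$. Together with (\ref{eq:period}) this proves (\ref{eq:u}) and $u(m)=u(0)+l$.

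Integrating $u'\le\tanh w+\lambda$ gives the second inequality in (\ref{eq:basic}), and with it $l-m\le l^\mu$. Next, $(1,e^a)M=(1,e^a)$. Since $a$ is nondecreasing, the function $f=y_1+e^ay_2$ satisfies
$$
df=\tfrac12f\,ds+y_2\,d(e^a)\ge\tfrac12f\,ds .
$$
Therefore $f(m)\ge e^{m/2}f(0)$. But $f(m)=e^{(l^\mu+l)/2}f(0)$ by (\ref{eq:period}), so $m-l\le l^\mu$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $lW\le7l^\mu$.
\end{proposition}

\begin{proof}
Let $p(s),q(s)\in\g$ be the projections of $x(s),u(s)$, and let $\kappa_0$ be the image of $ds/m$ on $[0,m]$ under $(p,q)$. Its first marginal is $\mu_\g/m$. We bound its cost and then correct its second marginal $\nu$.

Write $c(s)=c(p(s),q(s))$. If $w\ge0$ then $c(s)\le e^{|u-x|-w}\le2\lambda$. If $w<0$ then $c(s)\le1\le1-\tanh w$. Lemma \ref{lem:u} gives $\int_0^mc(s)\,ds\le m-l+3l^\mu$. Since this integral is also at most $m$,
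$$
l\int c\,d\kappa_0\le(l-m)_++\int_0^mc(s)\,ds\le(m-l)_++3l^\mu\le4l^\mu .
$$

Let $A\subset\g$ be a Borel set of length $|A|$. Since $u(m)-u(0)=l$, a change of variables gives $|A|=\int_0^m\mathbf 1_A(q(s))u'(s)\,ds$. Using $(1-u')_+\le1-\tanh w+\lambda$, we get
\begin{align*}
l\nu(A)-|A|&\le\int_0^m\Big(\frac lm-u'\Big)_+ds\le(l-m)_++\int_0^m(1-\tanh w+\lambda)\,ds\\
&\le(m-l)_++2l^\mu\le3l^\mu .
\end{align*}
So the excess of $\nu$ over normalized arc length has mass at most $3l^\mu/l$. Redirect that part of $\kappa_0$ to the deficit, keeping its first coordinate. The result has the required marginals, and the cost rises by at most $3l^\mu/l$ because $0\le c\le1$.
\end{proof}

\section{An upper bound on the lengths of closed geodesics}\label{sec:upper}

Conversely, we turn a transport plan into a path on the deformed surface. The plan must first be made to respect the order of the leaves.

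\begin{proposition}\label{prop:upper}
We have $l^\mu\le|l-m|+(6m+8l)W$.
\end{proposition}

\begin{proof}
Fix $N$ and put $h=m/N$, $\eta=l/N$. For $j\in\mathbb Z$ let $a_j,b_j,x_j,w_j$ be the values at $s=jh$. All sums below are over one period $0\le j<N$.

\smallskip\noindent\emph{Step I: a discrete plan.}
Take a plan of cost at most $W+\eta$. Move its first coordinate from $x(s)$ to $x_j$ for $jh\le s<(j+1)h$, and round its second coordinate down to a multiple of $\eta$. Each coordinate moves by at most $\eta$ on average. By (\ref{eq:cost}) and (\ref{eq:lip}), $c$ is $2$-Lipschitz in $p$ and $1$-Lipschitz in $q$, so the new cost is at most $W+4\eta$.

The new plan joins two uniform distributions on $N$ labelled points. By Birkhoff's theorem it is an average of permutations, and one of these costs no more than the average. Choosing nearest lifts, we obtain a bijection $\sigma$ of $\mathbb Z$ with $\sigma(j+N)=\sigma(j)+N$ and
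$$
\sum c_j\le N(W+4\eta),\qquad c_j=\min\{1,e^{|\sigma(j)\eta-x_j|-w_j}\}.
$$

\smallskip\noindent\emph{Step II: a monotone plan.}
Let $J_0=\{j:c_j<1\}$ and
$$
\Phi_j(v)=e^{v-b_j}+e^{a_j-v}=2e^{-w_j}\cosh(v-x_j).
$$
Then $\Phi_j(\sigma(j)\eta)\le2c_j$ on $J_0$. For $j<k$ and $v>v'$, the monotonicity of $a$ and $b$ gives
\begin{multline*}
\Phi_j(v)+\Phi_k(v')-\Phi_j(v')-\Phi_k(v)\\
=(e^v-e^{v'})(e^{-b_j}-e^{-b_k})+(e^{a_k}-e^{a_j})(e^{-v'}-e^{-v})\ge0 .
\end{multline*}
Suppose that $j<k$ are in $J_0$ and $\sigma(j)>\sigma(k)$. Then $j\not\equiv k\pmod N$, and we exchange $\sigma(j+nN)$ with $\sigma(k+nN)$ for all $n$. This does not increase $\sum_{j\in J_0}\Phi_j(\sigma(j)\eta)$, and it strictly decreases the nonnegative integer $\sum(\sigma(j)-j)^2$. After finitely many exchanges, $\sigma$ is strictly increasing on $J_0$.

For this new $\sigma$ put $\phi_j=\Phi_j(\sigma(j)\eta)$ if $j\in J_0$, and $\phi_j=1$ otherwise. Then
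\begin{equation}\label{eq:phi}
\sum\phi_j\le2N(W+4\eta).
\end{equation}
Let $J=\{j:\phi_j<1\}$. At most $\sum\phi_j$ indices in a period lie outside $J$.

\smallskip\noindent\emph{Step III: a point for each leaf.}
For $j\in J$ put $v_j=\sigma(j)\eta$. Since $\phi_j<1$, we have $a_j<v_j<b_j$. For $j\notin J$, let $j^-<j<j^+$ be its neighbours in $J$, and let $v_j$ be the point of $[v_{j^-},v_{j^+}]$ closest to $x_j$. If $J$ is empty, put $v_j=x_j$. The sequence $v_j$ is nondecreasing and $v_{j+N}=v_j+l$.

Let $j\notin J$. If $v_j>x_j$ then $v_j=v_{j^-}<b_{j^-}\le b_j$. If $v_j<x_j$ then $v_j=v_{j^+}>a_{j^+}\ge a_j$. Hence $|v_j-x_j|\le|w_j|$ for every $j$. We claim that
\begin{equation}\label{eq:xi}
\xi_j:=1-\tanh w_j+\frac{\cosh(v_j-x_j)}{\cosh w_j}\le3\phi_j .
\end{equation}
Outside $J$ we have $\xi_j\le3\le3\phi_j$. On $J$ we have $w_j>0$, so $1-\tanh w_j=e^{-w_j}/\cosh w_j$ is at most the last term of $\xi_j$, which is at most $\phi_j$.

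The increments $v_{j+1}-v_j$ are nonnegative with mean $\eta$, and they are at least $\eta$ when $j,j+1\in J$. Therefore
$$
\sum|v_{j+1}-v_j-\eta|=2\sum\big(\eta-(v_{j+1}-v_j)\big)_+\le4\eta\sum\phi_j ,
$$
and so
\begin{equation}\label{eq:jumps}
\sum|v_{j+1}-v_j-h|\le|l-m|+4\eta\sum\phi_j .
\end{equation}

\smallskip\noindent\emph{Step IV: the path.}
Let $z_j=ie^{v_j}$, so that $z_N=Bz_0$. The isometry $T_j^{-1}$ from (\ref{eq:product}) is the time $h$ map of the vector field
$$
\dot z=\frac{e^{x_j}+2z\sinh w_j-e^{-x_j}z^2}{2\cosh w_j}.
$$
In the hyperbolic metric, this field at $z_j$ has vertical component $\tanh w_j$ and horizontal component $\cosh(v_j-x_j)/\cosh w_j$. Comparing it with the vertical unit vector gives
$$
d(T_j^{-1}z_j,ie^{v_j+h})\le h\xi_j+O(h^2).
$$
The error is uniform in $j$ and $N$, because up to dilation the configuration depends only on the bounded numbers $w_j$ and $v_j-x_j$. By the triangle inequality and (\ref{eq:phi})--(\ref{eq:jumps}),
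\begin{align*}
d(z_0,T_0\cdots T_{N-1}Bz_0)&\le\sum d(T_j^{-1}z_j,z_{j+1})\\
&\le|l-m|+(3h+4\eta)\sum\phi_j+O(Nh^2)\\
&\le|l-m|+(6m+8l)W+O(1/N).
\end{align*}
The left side is at least the translation length of $T_0\cdots T_{N-1}B$, which tends to $l^\mu$ by (\ref{eq:product}).
\end{proof}

We can now put the two bounds together.

\begin{theorem}\label{thm:formula}
For every complete hyperbolic surface $X_0$, measured lamination $\mu$ and closed geodesic $\g$,
$$
\frac18\big(|1-r_\g|+W_\g\big)\le\frac{l_\g(X^\mu)}{l_\g(X_0)}\le14\big(|1-r_\g|+W_\g\big).
$$
\end{theorem}

\begin{proof}
The case $m=0$ is clear. The first inequality is the sum of $|l-m|\le l^\mu$ and Proposition \ref{prop:lower}. The second follows from Proposition \ref{prop:upper}, since $mW\le lW+|l-m|$.
\end{proof}

\section{Necessity and sufficiency of the condition}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
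The surface $X^\mu$ is in $T_{ls}(X_0)$ if and only if $\|\mu\|_{ls}<\infty$ and $\inf_{\g\in\mathcal S}(|1-r_\g|+W_\g)>0$. In that case
$$
\Big|\,d_{ls}(X_0,X^\mu)-\frac12\sup_{\g\in\mathcal S}\big|\log(|1-r_\g|+W_\g)\big|\,\Big|\le\frac12\log14 .
$$
\end{theorem}

\begin{proof}
Take logarithms in Theorem \ref{thm:formula}. Since $0\le W_\g\le1$, the numbers $|1-r_\g|+W_\g$ are bounded above exactly when $\|\mu\|_{ls}<\infty$.
\end{proof}

The condition can be tested without transport plans. Let $0<\eps<1$ and let $A$ be a closed subset of the support of $\mu_\g$. Denote by $A^\eps\subset\g$ the union of the closed arcs with centre $p\in A$ and radius $\log(\eps\tan\frac{\theta(p)}2)$, where an arc of negative radius is empty.

\begin{corollary}\label{cor:sets}
The surface $X^\mu$ is in $T_{ls}(X_0)$ if and only if $\|\mu\|_{ls}<\infty$ and there is $\eps\in(0,1)$ such that each $\g\in\mathcal S$ satisfies one of the following:
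\begin{enumerate}
\item $|1-r_\g|\ge\eps$;
\item some closed set $A$ in the support of $\mu_\g$ has $\dfrac{\mu_\g(A)}{\mu(\g)}\ge\dfrac{|A^\eps|}{l_\g(X_0)}+\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\mu(\g)=0$ then (1) holds, so let $\mu(\g)>0$. The set $A^\eps$ consists of the points $q$ with $c(p,q)\le\eps$ for some $p\in A$. Strassen's theorem \cite[Theorem 1.27]{Vil}, applied to the open set $\{c>\eps\}$, says that
$$
\Delta:=\inf_\kappa\kappa\{c>\eps\}=\sup_A\Big(\frac{\mu_\g(A)}{\mu(\g)}-\frac{|A^\eps|}{l_\g(X_0)}\Big).
$$
Clearly $\eps\Delta\le W_\g\le\eps+\Delta$. Thus (2) implies $W_\g\ge\eps^2$, and $W_\g\ge3\eps$ implies (2). Now apply Theorem \ref{thm:criterion}.
\end{proof}

\section{Reduction to the cuffs}\label{sec:cuffs}

Let $X_0$ be as in \S\ref{sec:fn}. By (\ref{eq:cost}) and (\ref{eq:lip}), every value of $c$ on $\alpha_n$ is within a factor $e^{L_0}$ of $\min\{1,\cot\frac{\theta_n}2\}$. This number lies between $(\pi-\theta_n)/\pi$ and $\pi-\theta_n$. Theorem \ref{thm:formula} therefore gives
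\begin{equation}\label{eq:cuff}
\frac1C\big(|1-r_{\alpha_n}|+\pi-\theta_n\big)\le\frac{l_{\alpha_n}(X^\mu)}{l_n}\le C\big(|1-r_{\alpha_n}|+\pi-\theta_n\big),
\end{equation}
with $C$ depending only on $L_0$. As in \cite[\S6]{Sa1}, we control the twists by the dual curves.

\begin{lemma}\label{lem:twists}
If $\sup_n|\log(l_{\alpha_n}(X^\mu)/l_n)|<\infty$ and $\sup_n\mu(\beta_n)/\Lambda_n<\infty$, then $X^\mu\in T_{ls}(X_0)$.
\end{lemma}

\begin{proof}
The cuffs of $X^\mu$ have bounded length. By the collar lemma the union of its geodesic pairs of pants is complete, so $X^\mu$ is described by its Fenchel-Nielsen coordinates. Let $X_1$ have the cuff lengths of $X^\mu$ and the twists of $X_0$. Then $X_1\in T_{ls}(X_0)$ by Theorem \ref{thm:fn}, and $X^\mu$ is obtained from $X_1$ by twists $\tau_n$ along the cuffs.

Only $\tau_n$ affects the length of $\beta_n$. Apply the inequality $m\le l+l^\mu$ of (\ref{eq:basic}) to this single twist, exchanging the two surfaces if it is a right twist. We get
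$$
|\tau_n|\le l_{\beta_n}(X_1)+l_{\beta_n}(X^\mu).
$$
Both terms are $O(\Lambda_n)$ by (\ref{eq:dual}) and Theorem \ref{thm:formula}. Theorem \ref{thm:fn} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:cuffs}
Let $\{\alpha_n\}$ be an upper bounded pants decomposition of $X_0$. Then $\|\mu\|_{ls}<\infty$ if and only if
\begin{equation}\label{eq:local}
\sup_nr_{\alpha_n}<\infty\quad\text{and}\quad\sup_n\mu(\beta_n)/\Lambda_n<\infty .
\end{equation}
Moreover, $X^\mu\in T_{ls}(X_0)$ if and only if {\rm(\ref{eq:local})} holds and $\inf_n(|1-r_{\alpha_n}|+\pi-\theta_n)>0$.
\end{theorem}

\begin{proof}
If $\|\mu\|_{ls}<\infty$ then (\ref{eq:local}) follows from (\ref{eq:dual}). The conditions in the second assertion are thus necessary by Theorem \ref{thm:criterion} and (\ref{eq:cuff}). They are sufficient by (\ref{eq:cuff}) and Lemma \ref{lem:twists}.

Finally, assume (\ref{eq:local}) and choose $t>0$ with $tr_{\alpha_n}\le\frac12$ for all $n$. The second assertion gives $X^{t\mu}\in T_{ls}(X_0)$, so $\|t\mu\|_{ls}<\infty$ by Theorem \ref{thm:criterion}.
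\end{proof}

\section{Conclusions}\label{sec:concl}

We apply the criterion to earthquake paths. The three theorems below are the three parts of Theorem 3.

\begin{theorem}\label{thm:exit}
Let $\|\mu\|_{ls}<\infty$. Then $t\in\mathcal E(\mu)$ if and only if there are $\g_k\in\mathcal S$ with $W_{\g_k}\to0$ and $1/r_{\g_k}\to t$. The set $\mathcal E(\mu)$ is closed and lies in $[1/\|\mu\|_{ls},\infty)$. If $X_0$ has an upper bounded pants decomposition, then $t\in\mathcal E(\mu)$ if and only if $\theta_n\to\pi$ and $1/r_{\alpha_n}\to t$ along a subsequence.
\end{theorem}

\begin{proof}
Replacing $\mu$ by $t\mu$, $t>0$, multiplies $r_\g$ by $t$ and changes neither $W_\g$ nor the angles. By Theorem \ref{thm:criterion}, $\mathcal E(\mu)$ is the zero set of
$$
\psi(t)=\inf_{\g\in\mathcal S}\big(|1-tr_\g|+W_\g\big).
$$
This function is $\|\mu\|_{ls}$-Lipschitz and at least $1-t\|\mu\|_{ls}$. The last assertion follows in the same way from Theorem \ref{thm:cuffs}.
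\end{proof}

Thus the whole path stays in $T_{ls}(X_0)$ exactly when $r_{\g_k}\to0$ along every sequence in $\mathcal S$ with $W_{\g_k}\to0$. This replaces the sufficient conditions of \cite[Theorem 2]{Sa1} by a necessary and sufficient one.

\begin{theorem}\label{thm:realize}
Let $X_0$ have an upper bounded pants decomposition. If $\inf l_n>0$, then $\mathcal E(\mu)=\emptyset$ whenever $\|\mu\|_{ls}<\infty$. If $\inf l_n=0$, then every closed set $F\subset\mathbb R$ contained in $(0,\infty)$ equals $\mathcal E(\mu)$ for some $\mu$ with $\|\mu\|_{ls}<\infty$.
\end{theorem}

\begin{proof}
Let $\inf l_n>0$ and fix $t$. By (\ref{eq:dual}) and Theorem \ref{thm:formula}, the cuffs and dual curves have bounded length on $X^{t\mu}$. By the collar lemma, the cuff lengths on $X^{t\mu}$ are then bounded below. Lemma \ref{lem:twists} gives $X^{t\mu}\in T_{ls}(X_0)$.

Now let $\inf l_n=0$. We adapt the example in \cite[\S8]{Sa1}. We may assume $F\neq\emptyset$, and put $t_*=\min F$. Choose $t_k\in F$ whose set of finite subsequential limits is $F$. Choose cuffs $\alpha_{n_k}$ with $l_{n_k}\to0$, no two of which are adjacent to the same pair of pants. Put
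$$
b_k=l_{\beta_{n_k}}(X_0),\qquad i_k=i(\alpha_{n_k},\beta_{n_k})\in\{1,2\},\qquad N_k=\lceil3b_k/l_{n_k}\rceil .
$$
The collar lemma gives $b_k\to\infty$.

Lift $\alpha_{n_k}$ to the imaginary axis, with covering translation $B$, and take a lift of $\beta_{n_k}$ that crosses it. Let $\tilde\alpha_-$ and $\tilde\alpha_+$ be the next lifts of $\alpha_{n_k}$ that it meets on the left and on the right. Each is disjoint from its image under $B$, so its orthogonal projection to the axis has length less than $l_{n_k}$. The two projections are at most $2b_k$ apart. Applying $N_k$ Dehn twists about $\alpha_{n_k}$ to $\beta_{n_k}$, in the appropriate direction, gives a geodesic $\delta_k$ with a lift that crosses $\tilde\alpha_-$ and $B^{N_k}\tilde\alpha_+$. The endpoints of this lift lie behind these two geodesics, so it has
\begin{equation}\label{eq:wind}
2w\ge N_kl_{n_k}-2b_k-2l_{n_k}\ge b_k-2l_{n_k}\to\infty .
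\end{equation}

The curves $\delta_k$ are disjoint and form a locally finite family. Let
$$
\mu=\sum_k\frac{l_{n_k}}{i_kt_k}\,\delta_k .
$$
Then $r_{\alpha_{n_k}}=1/t_k\le1/t_*$ and $\theta_{n_k}\to\pi$, and no other cuff is crossed. We check the second part of (\ref{eq:local}). Since $i(\delta_k,\beta_{n_k})=N_ki_k^2$ (cf. \cite[Proposition 3.2]{FM}),
$$
\mu(\beta_{n_k})\le\frac{2N_kl_{n_k}}{t_*}\le\frac{2(3b_k+L_0)}{t_*}=O(\Lambda_{n_k}).
$$
Any other dual curve $\beta_n$ misses all $\alpha_{n_k}$, so $i(\delta_k,\beta_n)=i(\beta_{n_k},\beta_n)$. This is nonzero for at most two $k$. It is at most $4$, because the two curves share at most two pairs of pants and can be made to cross at most twice in each. Hence $\mu(\beta_n)\le8L_0/t_*$. Theorem \ref{thm:cuffs} gives $\|\mu\|_{ls}<\infty$, and Theorem \ref{thm:exit} gives $\mathcal E(\mu)=F$.
\end{proof}

\begin{remark}\label{rem:angles}
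The angle condition of Theorem 2 is not necessary for long geodesics. Twist $\beta_{n_k}$ the same number of times in the other direction to get $\delta'_k$, and let $\mu=\sum_ki_k^{-1}l_{\delta'_k}(X_0)\,\alpha_{n_k}$. Then $r_{\delta'_k}=1$. By the mirror image of (\ref{eq:wind}), all angles from $\delta'_k$ to $\mu$ tend to $\pi$. However, $l_{\delta'_k}(X_0)\le b_k+2N_kl_{n_k}=O(\Lambda_{n_k})$, so $X^\mu\in T_{ls}(X_0)$ by Theorem \ref{thm:fn}.
\end{remark}

Our last example shows that, without an upper bounded pants decomposition, a path can leave $T_{ls}(X_0)$ although $X_0$ has no short geodesics.

\begin{theorem}\label{thm:example}
There are a surface $X_0=\mathbb H^2/G$, with $G$ of the first kind and all closed geodesics of length at least $1$, and a measured lamination $\mu$ with $\|\mu\|_{ls}<\infty$ and $X^\mu\notin T_{ls}(X_0)$.
\end{theorem}

\begin{proof}
An \emph{$R$-cross} is the union of two perpendicular geodesic segments of length $2R$ with a common midpoint. Its \emph{walls} are the four geodesics orthogonal to it at its tips. Adjacent walls are at distance $\operatorname{arccosh}(\sinh^2R)$, so any two are at least $R$ apart when $R\ge2$. Let $K(R)$ be the union of the disk of radius $2R$ about the centre with the four half-planes behind the walls. Its closure misses an arc of $S^1$. Hence an isometric copy of it can be put in any Euclidean neighbourhood of any point of $S^1$.

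Let $R_n=n+1$ for $n\ge1$. Place copies $K_n$ of $K(R_n)$ one after another, each at distance at least $1$ from its predecessors and with ideal boundary in the middle third of a longest arc that they leave uncovered. The complement $D$ of all the half-planes then has nowhere dense ideal boundary. Pair opposite walls by the translations along the segments of each cross. Since distinct walls are at least $1$ apart, these translations generate a Fuchsian group $G$ with fundamental domain $D$, and every closed geodesic of $X_0=\mathbb H^2/G$ has length at least $1$. A point of $S^1$ outside the translates of the ideal boundary of $D$ lies behind an infinite nested sequence of walls, so it is a limit point. By Baire's theorem, $G$ is of the first kind.

The $n$-th cross projects to two simple closed geodesics $\g_n,\g_n'$ of length $2R_n$ that meet once. Each of the two smoothings of their intersection is a simple closed curve. It lifts to a right-angled staircase with steps of length $2R_n$, one of which lies on a lift of $\g_n$. The ends of the staircase lie behind the walls that bisect the two neighbouring steps. These walls project to the lift of $\g_n$ within distance $1$ of the two ends of the step. So for one of the smoothings, the geodesic representative $\delta_n$ crosses $\g_n$ once with $w\ge R_n-1$.

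The $R_n$-neighbourhoods of the curves $\g_n\cup\g_n'$ are disjoint, and $\delta_n$ stays at a uniformly bounded distance from $\g_n\cup\g_n'$. Thus the $\delta_n$ are disjoint and locally finite. For $\mu=\sum_n2R_n\delta_n$ we have $r_{\g_n}=r_{\g_n'}=1$ and
$$
W_{\g_n}\le\frac1{2R_n}\int_{-R_n}^{R_n}e^{|y|-R_n+1}\,dy\le\frac e{R_n}\to0 .
$$
By Theorem \ref{thm:criterion}, $X^\mu\notin T_{ls}(X_0)$.

It remains to bound $r_\g$ for any other $\g\in\mathcal S$. The walls cut $\g$ into chords of $D$. If $k_n$ chords meet the $n$-th cross, then $i(\delta_n,\g)\le2k_n$. Such a chord either leaves the disk of $K_n$ or joins two walls of $K_n$ inside that disk. In both cases it has length at least $R_n$ in the disk. The disks are disjoint, so $\mu(\g)\le4\sum_nR_nk_n\le4l_\g(X_0)$.
\end{proof}

\end{document}
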